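# A Short Proof of the Uniformization Theorem for Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifsches and Shelah proved that a tree has monadically definable Skolem functions, with parameters, if and only if it is very tame. We give a short self-contained proof. Necessity comes from three counting arguments, which use neither automata nor the classification of trees with a definable choice function. Sufficiency comes from one top-down selection, which treats chains and trees together. The only tools are Ramsey's theorem for pairs and the elementary composition theorem for ordered sums.

## 1. Introduction: The Uniformization Problem

**Definition 1.1.** A *tree* is a nonempty partial order $(T,<)$ in which the predecessors of each point form a chain. Roots, meets and well-foundedness are not assumed. Formulas are monadic: they are built from $<$, $=$ and $\in$, with quantifiers over points and over arbitrary subsets. *Definable* means definable with finitely many subsets as parameters.

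**Definition 1.2.** A formula $\psi(X,Y,\bar P)$ *uniformizes* $\varphi(X,Y,\bar Q)$ in $T$ if it implies $\varphi$ and has exactly one solution $X$ for every $Y$ for which $\varphi$ has a solution. $T$ has the *uniformization property* if every formula with parameters can be uniformized in $T$.

Considering only formulas that satisfy $\forall Y\exists X\varphi$ gives the same property, as one sees by passing to $\varphi\vee\neg\exists X\varphi$.

We reprove Theorem 6.7 of [LiSh98]: *a tree has the uniformization property iff it is very tame* (Theorem 6.4 below). The original proof rests on the classification of trees with a definable choice function [LiSh96], and through it on the theorem of Gurevich and Shelah about the binary tree [GuSh]. It also uses an iterated Ramsey construction in $\omega^m$, an analysis of the definable well orderings of ordinals, uniformization in $\omega$, and several composition theorems for trees. Some parts have since been revisited. There is a simpler proof of the Gurevich–Shelah theorem by automata [CLNW], and selection and uniformization in ordinals are studied in [RaSho] and [CoRa]. None of these results is used here.

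The main savings are in §5. One pigeonhole argument (5.2) excludes dense branches, branches of large Hausdorff degree and long ordinals at once. One averaging argument (5.3) excludes the binary tree. Neither requires making the parameters homogeneous. They refute uniformization rather than choice, so they do not reprove the theorems on choice functions.

Several ingredients are borrowed. The formula in 5.2 comes from [LiSh98]. So do the partition into branches, its coding by colours, and the idea of prescribing theories from the top down. The formula in 5.3 asks for a skeleton of a thin tree. Bilkowski and Skrzypczak [BiSk] showed by algebraic methods that skeletons cannot be uniformized without parameters. The averaging step in 5.3 is familiar from hat-guessing puzzles. The greedy choice in 6.3 is a version of the classical uniformization in $\omega$ (see [Si]).

## 2. Tame Trees

**Definition 2.1.** A *branch* of a set is a maximal chain in it. An *initial segment* of $T$ is a downward closed chain $A$, possibly empty, and $\mathrm{top}(A)$ is the set of points strictly above all of $A$.

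The *components* of $V\subseteq T$ are the classes of the equivalence relation "$x$ and $y$ have a common lower bound in $V$". A *cone* is a nonempty upward closed set with one component. The *base* of a cone $D$ is the set of points outside $D$ that lie below some point of $D$.

The components of an upward closed set are cones.

**Fact 2.2.** *Let $D$ be a cone.*

1. *Each point of its base lies below all of $D$. The cones with base $A$ are exactly the components of $\mathrm{top}(A)$.*
2. *If $B$ is a branch of $D$, then $D$ is the upward closure of $B$.*

**Proof.** (1) Let $z\notin D$ lie below $x\in D$, and let $y\in D$. Take a common lower bound $u\in D$ of $x$ and $y$. Then $z$ and $u$ are comparable, and $z\geq u$ is impossible, so $z<y$. Thus the base is an initial segment. The second assertion follows because, for any initial segment $A$, a point below a point of $\mathrm{top}(A)$ belongs to $A$ or to $\mathrm{top}(A)$.

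(2) A branch of $D$ is downward closed in $D$. So it contains a common lower bound of any given point of $D$ and a point of $B$. ♡

**Definition 2.3** ([LiSh98]). Finite chains have *Hausdorff degree* $0$. A chain has degree at most $n+1$ if it is a well ordered or inversely well ordered sum of chains of degree at most $n$. A tree $T$ is *tame* if, for some $k<\omega$:

- (i) each set $\mathrm{top}(A)$ has at most $k$ components;
- (ii) no branch embeds $\mathbb Q$;
- (iii) every branch has Hausdorff degree at most $k$;
- (iv) the binary tree $2^{<\omega}$ does not embed in $T$ as a partial order.

For a chain $C$, put $\mathrm{Log}(C)=m$ if $C$ has a definable well ordering of type $\alpha$ with $\omega^m\le\alpha<\omega^{m+1}$. Put $\mathrm{Log}(C)=\infty$ if it has one of type at least $\omega^\omega$. Proposition 4.4 shows that this is unambiguous. A tame tree is *very tame* if $\mathrm{Log}$ has a finite bound on its branches.

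We shall work with a more explicit condition. A star denotes the reverse order.

**Definition 2.4.** $T$ is *$k$-small* if it satisfies (i) and (iv) and contains no chain of type $\omega^k$ or $(\omega^k)^*$.

## 3. The Composition Theorem

**Definition 3.1.** For $M\subseteq T$, the *theory* $\mathrm{Th}^n(M;\bar Z)$ is the set of formulas of quantifier depth at most $n$ that hold in $(M,<)$ of the traces of $\bar Z$ on $M$.

For fixed $n$ and a fixed number of predicates there are finitely many theories, and each is equivalent to a single formula. By relativization, "$\mathrm{Th}^n(M;\bar Z)=t$" is a monadic property of $M$ and $\bar Z$. A theory determines those obtained by deleting a predicate, repeating one, or adding an empty one.

**Definition 3.2.** A *marked set* is a pair $(M,B)$ with $B\subseteq M\subseteq T$. For a chain $I$, we write $(M,B)=\sum_{i\in I}(M_i,B_i)$ if $M$ is the disjoint union of the $M_i$, $B=\bigcup_i B_i$, and for $i<j$, $x\in M_i$, $y\in M_j$,
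$$x<y\iff x\in B_i,\qquad\text{and}\qquad y\not<x .$$

**Theorem 3.3** (composition; cf. [Sh]). *The theory $\mathrm{Th}^n(M;B,\bar Z)$ of a sum is determined by $I$ and the sequence $\langle\mathrm{Th}^n(M_i;B_i,\bar Z):i\in I\rangle$.*

**Proof.** Given two sums with the same sequence, combine winning strategies for the $n$-round Ehrenfeucht–Fraïssé games on corresponding summands. A point is answered in its own summand, and a set is answered summand by summand. The order between points of different summands depends only on their indices and the marking, so the combined strategy wins. ♡

We mostly need sums of two terms. If $A$ is an initial segment and $R$ is either $\mathrm{top}(A)$ or a cone with base $A$, then by 2.2
$$(T,A)=(T\setminus R,A)+(R,\emptyset).\tag{3.4}$$

## 4. Well Orderings of Chains

**Definition 4.1.** A chain has *rank* at least $0$ if it is nonempty. It has rank at least $m+1$ if it has infinitely many pairwise disjoint convex subsets of rank at least $m$. This defines $\mathrm{rk}(C)\in\omega\cup\{\infty\}$ for nonempty $C$.

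Rank is invariant under reversal and does not decrease on passing to a larger chain. An ordinal has rank at least $m$ iff it is at least $\omega^m$.

**Lemma 4.2.** *If $\mathrm{rk}(C)\ge i+j$, then $C$ embeds $\omega^i$ or $(\omega^j)^*$.*

**Proof.** Use induction on $i+j$. The case where $i$ or $j$ is $0$ is trivial. Otherwise $C$ contains a monotone infinite sequence of disjoint convex sets of rank at least $i+j-1$. By symmetry assume it is increasing. Either one of these sets embeds $(\omega^j)^*$, or they all embed $\omega^{i-1}$ and $C$ embeds $\omega^i$. ♡

A *layering of depth $d$* of $C$ is a sequence $\Pi_0,\dots,\Pi_d$ of partitions of $C$ into convex *blocks* with the following properties. $\Pi_0$ consists of singletons and $\Pi_d=\{C\}$. Each block of $\Pi_{j+1}$ is a union of blocks of $\Pi_j$, whose order type is finite, $\omega$ or $\omega^*$.

**Lemma 4.3.** *If $\mathrm{rk}(C)<m$, then $C$ has a layering of depth $d=2m$. It is definable from $d$ parameters by formulas depending only on $d$. Moreover, $C$ has Hausdorff degree at most $d$ and has a definable well ordering.*

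**Proof.** We iterate the finite condensation. Let $\sim_0$ be equality, and let $x\sim_{j+1}y$ mean that the closed interval between $x$ and $y$ meets finitely many $\sim_j$-classes. These are successively coarser equivalence relations with convex classes.

If $x<y$ and $x\not\sim_j y$, then $\mathrm{rk}[x,y]\ge j$. For the induction step, take a monotone sequence $z_0,z_1,\dots$ in $[x,y]$ from distinct $\sim_j$-classes. The closed intervals between $z_{2i}$ and $z_{2i+1}$ are disjoint and have rank at least $j$.

Hence $\sim_m$ has one class. The $\sim_j$-classes within a $\sim_{j+1}$-class have order type finite, $\omega$, $\omega^*$ or $\mathbb Z$. Let $\Pi_{2j}$ consist of the $\sim_j$-classes. Obtain $\Pi_{2j+1}$ from $\Pi_{2j+2}$ by cutting in two each class of type $\mathbb Z$.

Let $P_j$ be the union of every other $\Pi_j$-block within each $\Pi_{j+1}$-block. The $\Pi_j$-blocks are then the maximal convex sets on which membership in each of $P_j,\dots,P_{d-1}$ is constant.

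Blocks of $\Pi_j$ have Hausdorff degree at most $j$. Finally, reverse the order of the sub-blocks wherever it has type $\omega^*$. The resulting order on $C$ is definable, and it embeds in the lexicographic order on $d$-tuples of natural numbers. ♡

The next proposition serves only to identify Log.

**Proposition 4.4.** *If $<^*$ is a well ordering definable in the chain $(C,<)$, then $\mathrm{rk}(C,<)=\mathrm{rk}(C,<^*)$. Thus $\mathrm{Log}(C)=\mathrm{rk}(C)$.*

**Proof.** Let $\bar P$ be the parameters, and let $C=L+R$ be a cut of $<$. By 3.3, for a suitable $n$, the theory $\mathrm{Th}^n(L;\bar P,\{x\})$ of a point $x\in L$ determines how $x$ compares under $<^*$ with each point of $R$. If $N$ bounds the number of these theories, we obtain:

$(*)$ *for no cut are there $x_0<^*y_0<^*x_1<^*\dots<^*y_{N-1}<^*x_N$ with all $x_i\in L$ and all $y_i\in R$.*

This has two consequences.

- (a) Each $<$-convex set is a finite disjoint union of $<^*$-convex sets.
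- (b) Among pairwise disjoint $<^*$-convex sets, at most $2N$ meet both sides of a given cut.

Property $(*)$ passes to subsets. We prove by induction on $m$ that it forces the two ranks to be at least $m$ simultaneously. The case $m=0$ is trivial.

Let $I_0,I_1,\dots$ witness $\mathrm{rk}(C,<)\ge m+1$. By induction each $I_i$ has $<^*$-type at least $\omega^m$, and hence so does one of its finitely many parts in (a). These parts witness $\mathrm{rk}(C,<^*)\ge m+1$.

Conversely, let $J_0,J_1,\dots$ witness $\mathrm{rk}(C,<^*)\ge m+1$. By induction their $<$-convex hulls have $<$-rank at least $m$. By (b), a point lies in at most $2N+1$ hulls. Finitely many pairwise intersecting convex sets have a common point, so no $2N+2$ hulls intersect pairwise. By Ramsey's theorem infinitely many hulls are pairwise disjoint. ♡

## 5. Wide Trees, Long Chains and the Binary Tree

In each proof of this section, $\psi(X,Y,\bar P)$ uniformizes the formula in question and has depth $n\geq1$. We write $F(Y)$ for its unique solution. $N$ is the number of theories of depth $n+1$ with $\lg(\bar P)+3$ predicates, so it bounds every set of theories counted below.

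**Lemma 5.1.** *If "$X$ is a one-element subset of $Y$" can be uniformized in $T$, then the number of components of $\mathrm{top}(A)$ has a finite bound independent of $A$.*

**Proof.** Suppose $\mathrm{top}(A)$ has more than $N$ components, and pick a point in each. Two of the points, $d\in D$ and $d'\in D'$, satisfy $\mathrm{Th}^n(D;\bar P,\{d\})=\mathrm{Th}^n(D';\bar P,\{d'\})$. With $L=T\setminus(D\cup D')$ we have
$$(T,A)=(L,A)+(D,\emptyset)+(D',\emptyset)=(L,A)+(D',\emptyset)+(D,\emptyset).$$
For $Y=\{d,d'\}$, Theorem 3.3 shows that $\psi$ holds of $X=\{d\}$ iff it holds of $X=\{d'\}$. This is a contradiction. ♡

**Lemma 5.2.** *Suppose that "$Y$ is a chain and $X$ is a cofinal subset of $Y$ of type $\omega$" and its mirror image can be uniformized in $T$. Then, for some $k$, $T$ has no chain of type $\omega^k$ or $(\omega^k)^*$.*

**Proof.** Take $N$ large enough for both uniformizing formulas, and put $k=N+2$. Suppose $C$ is such a chain. Identify it with the ordinal $\omega^k$, reversing its order and using the mirror formula if necessary. For limit $\alpha\le\omega^k$ put $Y_\alpha=[0,\alpha)$ and $X_\alpha=F(Y_\alpha)$.

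We choose intervals $C=J_k\supset J_{k-1}\supset\dots\supset J_1$, where $J_i$ has type $\omega^i$. Write $\alpha_i=\sup J_i$. Given $J_i$ with $i\ge2$, the set $X_{\alpha_i}\cap J_i$ is a cofinal $\omega$-sequence in $J_i$. Some open gap between consecutive terms has type at least $\omega^{i-1}$, since otherwise a final segment of $J_i$ would have type at most $\omega^{i-1}$. Choose $J_{i-1}$ inside this gap, and let $x_i$ be the term just before the gap.

Put $\beta=\min J_1$. Then $x_k<\dots<x_2<\beta$, and $x_i$ is the last point of $X_{\alpha_i}$ below $\beta$. So for $2\le i\le k$, the $N+1$ sets $X_{\alpha_i}\cap[0,\beta)$ are distinct, while every $Y_{\alpha_i}$ contains $[0,\beta)$.

Of the two parts $[0,\beta)$ and $[\beta,\omega^k)$ of $C$, take the one that is lower in $T$, and let $A$ be its downward closure. Formula (3.4) with $R=\mathrm{top}(A)$ splits $T$ into two marked summands. Call them $V$ and $W$, where $V\cap C=[0,\beta)$.

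For two indices $i\ne j$, the tuples $(\bar P,X_{\alpha_i},Y_{\alpha_i})$ and $(\bar P,X_{\alpha_j},Y_{\alpha_j})$ have the same $n$-theory on the marked set $W$. By 3.3,
$$\psi\big((X_{\alpha_i}\cap V)\cup(X_{\alpha_j}\cap W),\ Y_{\alpha_j},\ \bar P\big)$$
holds. Uniqueness gives $X_{\alpha_i}\cap V=X_{\alpha_j}\cap V$, a contradiction. ♡

**Lemma 5.3.** *Let $\varphi(X,Y)$ say that*

- *$X\subseteq Y$, and every nonempty subset of $X$ has a maximal element;*
- *each point of $Y$ has at most one immediate successor in $(Y,<)$ that is outside $X$.*

*If $\varphi$ can be uniformized in $T$, then $2^{<\omega}$ does not embed in $T$.*

**Proof.** Suppose it embeds, and put $r=N+1$. Then $T$ contains a copy $S$ of the $r$-ary tree $r^{<\omega}$. In this proof, "child" refers to $S$.

For $v\in S$, let $\mathcal A_v$ consist of the sets $Z\subseteq S$ that have least element $v$, are convex in $S$, and satisfy $\exists X\varphi(X,Z)$. It contains $\{v\}$, and these families have the following closure property.

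$(\dagger)$ *Let $v_0,v_1,\dots$ be a finite or infinite sequence, each term a child of the preceding one. For each child $w$ of a term, with $w$ not itself a term, choose $Z_w\in\mathcal A_w$. Then $\{v_0,v_1,\dots\}\cup\bigcup_w Z_w\in\mathcal A_{v_0}$.*

Indeed, if $X_w$ is a solution for $Z_w$, then $\bigcup_w(X_w\cup\{w\})$ is a solution for the union. It has no infinite increasing sequence because points of different $Z_w$ are incomparable.

Start with the root $v_0$ of $S$. At step $m$ we choose a child $v_{m+1}$ of $v_m$, and sets $Z_w\in\mathcal A_w$ for the other children $w$ of $v_m$. Let $W_m$ be the union of $\{v_0,\dots,v_m\}$ and all the sets chosen up to this step, with $W_{-1}=\emptyset$. We shall ensure that
$$v_{m+1}\in F(W_m\cup Z)\quad\text{for every }Z\in\mathcal A_{v_{m+1}}.\tag{$\ddagger$}$$

Let $w_1,\dots,w_r$ be the children of $v_m$. For $\bar Z\in\prod_i\mathcal A_{w_i}$ put
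$$Y(\bar Z)=W_{m-1}\cup\{v_m\}\cup Z_1\cup\dots\cup Z_r .$$
By $(\dagger)$, $F(Y(\bar Z))$ is defined. Call $\mathrm{Th}^{n+1}(\{x:x\ge w_i\};\bar P,Z_i,\{w_i\})$ the *profile* of $Z_i$. Let $\Sigma_i$ be the set of profiles of members of $\mathcal A_{w_i}$, and put $\Sigma=\prod_i\Sigma_i$.

The statement $w_j\in F(Y)$ has depth $n+1$ in $\bar P,Y,\{w_j\}$. Applying 3.3 and (3.4) to one cone at a time, we see that its truth for $Y(\bar Z)$ depends only on the tuple of profiles. Let $E_j\subseteq\Sigma$ be the set of tuples for which $w_j\notin F(Y(\bar Z))$.

At most one child of $v_m$ is outside $F(Y(\bar Z))$, so the $E_j$ are pairwise disjoint. Hence for some $j$,
$$|E_j|\le|\Sigma|/r<|\Sigma|/|\Sigma_j|=\prod_{i\ne j}|\Sigma_i| .$$
Some choice of the coordinates $i\ne j$ therefore has no completion in $E_j$. Choose sets $Z_{w_i}$ with these profiles and put $v_{m+1}=w_j$. This gives $(\ddagger)$.

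Now let $Y=\bigcup_mW_m$. For each $m$, property $(\dagger)$ shows that $Y=W_m\cup Z$ for some $Z\in\mathcal A_{v_{m+1}}$. So $F(Y)$ contains the infinite increasing sequence $v_1,v_2,\dots$, contrary to $\varphi$. ♡

## 6. Very Tame Trees

**Lemma 6.1.** *Suppose $2^{<\omega}$ does not embed in $T$. One can choose a branch $B_U$ of each set $U$ that is a cone or is $T$ itself, so that there is no infinite sequence $U_0,U_1,\dots$ with each $U_{i+1}$ a component of $U_i\setminus B_{U_i}$.*

**Proof.** Put $K_0=T$. Let $K_{\alpha+1}$ consist of the points of $K_\alpha$ lying below two incomparable points of $K_\alpha$, and take intersections at limits. These sets are downward closed. They are eventually empty, since a nonempty fixed point would embed $2^{<\omega}$.

Let $\rho(x)$ be the last $\alpha$ with $x\in K_\alpha$. Then $\rho$ is non-increasing, and the points $y\ge x$ with $\rho(y)=\rho(x)$ form a chain. If $\rho$ attains a maximum on a cone $U$, the points where it does so form a chain, because any two have a common lower bound in $U$ with the same value. Let $B_U$ contain that chain. In all other cases choose $B_U$ arbitrarily.

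Suppose there is an infinite sequence as in the statement. For $i\ge1$, Fact 2.2 gives $x_i\in B_{U_i}$ below all of $U_{i+1}$. The $x_i$ increase, so $\rho(x_i)=\rho(x_{i+2})$ for some $i$. Then $x_{i+2}$ maximizes $\rho$ on $U_{i+1}$ and so belongs to $B_{U_{i+1}}$. But it lies in $U_{i+2}$, a contradiction. ♡

**Proposition 6.2.** *A $k$-small tree $T$ has a family of nonempty subsets, called pieces, with markings $M^\circ\subseteq M$, such that:*

1. *$T$ and all singletons are pieces. Each piece with more than one point is partitioned into at least two pieces, its children, arranged in a chain that is finite or of type $\omega$ or $\omega^*$. Every piece is reached from $T$ by finitely many passages to a child, and there is no infinite sequence of such passages.*
2. *If the children of $M$ are $M_i$ $(i\in I)$, then $(M,\bigcup_iM_i^\circ)=\sum_{i\in I}(M_i,M_i^\circ)$, and $M^\circ$ is either $\bigcup_iM_i^\circ$ or empty.*
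3. *The pieces, their markings, the child relation and the order among children are definable.*

**Proof.** Choose branches as in 6.1, and call the components of $U\setminus B_U$ the *side cones* of $U$. Let $\mathcal U$ consist of $T$, its side cones, their side cones, and so on. By 6.1 the sets $B_U$, for $U\in\mathcal U$, partition $T$.

*Step 1: atoms.* The *atoms* of $U\in\mathcal U$ are its side cones and the singletons of $B_U$. The base of a side cone consists of the base of $U$ (empty if $U=T$) together with an initial part of $B_U$. Thus each side cone determines a cut of $B_U$, and at most $k$ of them determine the same cut. Give the side cones at each cut distinct numbers below $k$, and insert them into $B_U$ at that cut in numerical order.

This makes the atoms into a chain $C_U$, and
$$(U,B_U)=\sum_{a\in C_U}(a,\,a\cap B_U).$$

Every infinite convex subset of $C_U$ meets $B_U$. By induction on $m$, a convex subset of rank at least $m+1$ meets $B_U$ in a set of rank at least $m$. Since $\mathrm{rk}(B_U)<2k$ by 4.2, we get $\mathrm{rk}(C_U)<2k+1$. By 4.3, fix a layering of each $C_U$ of depth $d=4k+2$.

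*Step 2: pieces.* The pieces are the blocks of these layerings, each regarded as the union of its atoms. Let $M$ be a piece with more than one point, and let $U$ be the smallest member of $\mathcal U$ containing it. Then $M$ is a block of $C_U$ with at least two atoms. (A side cone $D$ is here regarded as the top block of $C_D$.) The children of $M$ are its sub-blocks at the highest level where it is divided. At most $d$ consecutive passages to a child take place in one $C_U$, so 6.1 gives (1).

Put $T^\circ=\emptyset$. For any other piece put $M^\circ=M\cap B_V$, where $V$ is the smallest member of $\mathcal U$ *properly* containing $M$. For $M$ and $U$ as above, each child satisfies $M_i^\circ=M_i\cap B_U$. Also $M^\circ=M\cap B_U$ unless $M=U$, in which case $M^\circ=\emptyset$. This gives (2).

*Step 3: parameters.* Let $P$ be the union of the $B_U$ for which $U$ is reached from $T$ by an even number of passages to a side cone. Points $x\le y$ lie in the same $B_U$ iff membership in $P$ is constant on $[x,y]$. Indeed, each $B_U$ is convex. Conversely, if $x\in B_U$ and $y$ lies in a side cone $D$ of $U$, then $[x,y]$ meets $B_D$ by 2.2.

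So the family of the $B_U$ is definable from $P$. Each $U\ne T$ is the upward closure of $B_U$. With $B_T$ as a further parameter we can therefore define $\mathcal U$, the map $U\mapsto B_U$, and the atoms. A set of atoms of $U$ is represented by its union.

The numbers of Step 1 and the parameters of the layerings amount to a colouring of the atoms with a fixed finite set of colours. We code it for all $U$ at once by two tuples of parameters. The first records the colour of each atom $\{b\}$, $b\in B_U$, on the point $b$. The second records the colour of each side cone $D$ on the set $B_D$. Now the chains $C_U$ and their layerings are uniformly definable, and (3) follows. ♡

**Theorem 6.3.** *A $k$-small tree has the uniformization property.*

**Proof.** Let $\varphi(X,Y,\bar Q)$ have depth at most $n$, where $n\ge1$, and let $Y$ be a set for which it has a solution. For a piece $M$ put
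$$t_M(X)=\mathrm{Th}^n(M;M^\circ,X,Y,\bar Q).$$
Fix linear orders on the finite sets of theories and of pairs of theories.

For $M$ with more than one point, list its children as $M_0,M_1,\dots$. The list is in increasing order, except that it is decreasing when their type is $\omega^*$. The *word* of $X$ at $M$ is $w_M(X)=\langle t_{M_i}(X)\rangle_i$. By 6.2(2) and 3.3, it determines $t_M(X)$.

*Step 1: one word for each value of $t_M$.* Suppose first that $M$ has infinitely many children. An infinite set $H=\{h_0<h_1<\cdots\}$ of positive integers cuts the list into finite segments $[0,h_0),[h_0,h_1),\dots$. The *theory* of a segment is the $n$-theory of the marked sum of its children, with the predicates $X,Y,\bar Q$.

Call $H$ a *factorization of $X$ of colour $(s,e)$* if the first segment has theory $s$ and all the others have theory $e$. By Ramsey's theorem every $X$ has a factorization. By 3.3, the colour determines $t_M(X)$, and whether $H$ is a factorization of a given colour depends only on $w_M(X)$.

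A *key* of $X$ is a triple consisting of a colour, a factorization $H$ of $X$ of that colour, and $w_M(X)$. Compare keys first by colour, then lexicographically by $\langle h_i\rangle$, and then lexicographically by word. If $M$ has finitely many children, the key is just the word.

*For each value $t$ of $t_M$, the keys of the sets $X$ with $t_M(X)=t$ have a least element.* This is clear in the finite case. In the infinite case, take the least colour $(s,e)$ that occurs. Every set with a factorization of that colour has value $t$.

Call $H$ *possible* if it is a factorization of colour $(s,e)$ of some set. This holds iff each of its segments, separately, can be given the required theory. Choose the least $h_0$ that begins a possible set, then the least $h_1$ such that $h_0,h_1$ begins a possible set, and so on. Each segment of the resulting $H$ is a segment of a possible set, in the same position. So $H$ is possible, and it is the least possible set. Finally, on each segment of $H$ take the least of the finitely many realizable words that give the required theory. This produces the least key.

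Let $w_{M,t}$ be the word in that key. Call $X$ *optimal at $M$* if $w_M(X)=w_{M,t}$ for $t=t_M(X)$. Equivalently, $X$ has a key that is no greater than any key of any $X'$ with $t_M(X')=t_M(X)$.

This is a monadic condition, uniformly in $M$, $X$ and $Y$. Code $H$ by the union of the children it indexes. The theories of children and segments are expressible by relativization. The lexicographic comparisons refer only to the first child at which two factorizations, or two words, differ.

*Step 2: the uniformizing formula.* Let $\psi$ say:

> $X$ is a solution of $\varphi$, the theory $t_T(X)$ is least among those of solutions, and $X$ is optimal at every piece with more than one point.

Two sets satisfying $\psi$ have the same value of $t_T$. By optimality, descending through children, they have the same value of $t_M$ for every piece $M$. Since $t_{\{x\}}(X)$ decides whether $x\in X$, they are equal.

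For existence, label $T$ by the least value of $t_T$ on solutions. If a piece $M$ with more than one point is labelled by a value $t$ of $t_M$, label its children by the letters of $w_{M,t}$. Each of these labels is again a value of the corresponding $t_{M_i}$.

Let $X$ consist of the points $x$ for which the label of $\{x\}$ says that $x$ belongs to the set. By well-founded induction on the pieces, using 3.3, $t_M(X)$ equals the label of $M$ for every $M$. Thus $X$ is optimal everywhere. It also has the least theory of a solution, so it is itself a solution and satisfies $\psi$. ♡

**Theorem 6.4** (Lifsches–Shelah). *For any tree $T$, the following are equivalent.*

1. *$T$ has the uniformization property.*
2. *$T$ is $k$-small for some $k<\omega$.*
3. *$T$ is very tame.*

**Proof.** Lemmas 5.1–5.3 give (1)⇒(2), and Theorem 6.3 gives (2)⇒(1).

Assume (2). No branch embeds $\mathbb Q$, because $\mathbb Q$ embeds $\omega^k$. By 4.2 every branch has rank below $2k$. By 4.3 it has Hausdorff degree at most $4k$ and a definable well ordering, and by 4.4 its Log is below $2k$. So (3) holds.

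Assume (3), and let $m$ bound Log on the branches. By 4.4 every branch has rank at most $m$, so $T$ has no chain of type $\omega^{m+1}$ or $(\omega^{m+1})^*$. Together with clauses (i) and (iv) of tameness, this gives (2). ♡

**Remark 6.5.** The proof of 6.3 applies unchanged to tuples $\bar X,\bar Y$. The parameters it adds depend only on $T$, and the uniformizing formula depends only on $\varphi$ and $k$. By 6.2(1) every very tame tree is countable, so these trees form a set up to isomorphism.
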